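\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{thmA}{Theorem}
\newtheorem{defA}[thmA]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{ex}[subsubsection]{Example}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mk}{\Bbbk}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\zero}{\hat 0}
\newcommand{\one}{\hat 1}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
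\newcommand{\tto}{\twoheadrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}

\title{Ringel duality and systems indexed by lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coulembier attached a quasi-hereditary algebra to a system of ideals indexed by a chain, and obtained its Ringel dual by reversing the chain. We replace the chain by a finite lattice and the ideals by subspaces, and prove that the Ringel dual is obtained by passing to the opposite ring and the dual lattice. Over any field, every quasi-hereditary algebra arises in this way. Distributive lattices already give all left strongly quasi-hereditary algebras, whereas chains give exactly the left ultra strongly quasi-hereditary algebras.
\end{abstract}

\maketitle

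\section*{Introduction}

Ringel \cite{Ringel} showed that each quasi-hereditary algebra, in the sense of \cite{CPS}, has a partner, now called its Ringel dual. It is the endomorphism algebra of a module built from iterated universal extensions, so a closed formula for it is seldom available. For the Auslander-Dlab-Ringel (ADR) algebras of \cite{DRAus}, Conde and Erdmann \cite{CE} found such a formula under a rigidity assumption. Coulembier \cite{Cou} removed the assumption by enlarging the class. He attached a quasi-hereditary algebra $\scA(R,\II)$ to each semisimple system of ideals $\II=\{I_{ij}\mid 1\le i,j\le d+1\}$ in an algebra $R$, and proved that its Ringel dual is $\scA(R^{\op},\mathring{\II})^{\op}$, where $\mathring{\II}$ is the reversed system. Kalck and Karmazyn \cite{KK} independently found a formula of this shape for a class of algebras which, as they note, appears to be a special case.

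The reach of this formula is limited. The standard modules of $\scA(R,\II)$ have projective dimension at most one, and even the Kronecker algebra with simple standard modules does not occur. In this paper we extend the construction, and the formula, to all quasi-hereditary algebras.

The indices will range over a finite lattice $\cL$ with least element $\zero$ and greatest element $\one$. A \emph{cover} is an interval $[u,v]$ with exactly two elements. Two covers of the form $[a\wedge b,a]$ and $[b,a\vee b]$ are \emph{perspective}, and we call covers \emph{equivalent} if they are joined by a sequence of perspectivities. A join-irreducible element $p$ is the top of a unique cover $[p_*,p]$, and a meet-irreducible element $t$ is the bottom of a unique cover $[t,t^*]$.

\begin{defA}\label{DefMarked}
A marking of $\cL$ consists of a set $\sP$ of join-irreducible elements, a set $\sT$ of meet-irreducible elements, and an integer weight $h$ for each equivalence class of covers. Writing $h(p)$ and $h(t)$ for the weights of $[p_*,p]$ and $[t,t^*]$, we require:
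\begin{enumerate}[(M1)]
\item each class contains some $[p_*,p]$ with $p\in\sP$ and some $[t,t^*]$ with $t\in\sT$;
\item for $p\in\sP$ the covers in $[\zero,p_*]$ have weight $>h(p)$, and for $t\in\sT$ the covers in $[t^*,\one]$ have weight $<h(t)$.
\end{enumerate}
\end{defA}

\begin{defA}\label{DefSystem}
A system in a ring $R$, on a marked lattice $\cL$, is a family $\II=\{I_{uv}\mid u,v\in\cL\}$ of additive subgroups of $R$ such that, for all $u,v,w\in\cL$, $p\in\sP$ and $t\in\sT$:
\begin{enumerate}[(a)]
\item $I_{uv}I_{vw}\subset I_{uw}$;
\item $1\in I_{uv}$ if $u\le v$, and $I_{\zero v}=R=I_{u\one}$;
\item $I_{p,u\vee v}=I_{pu}+I_{pv}$ and $I_{p,u\wedge v}=I_{pu}\cap I_{pv}$;\\
$I_{u\wedge v,t}=I_{ut}+I_{vt}$ and $I_{u\vee v,t}=I_{ut}\cap I_{vt}$;
\item $I_{pt}=R$ if $h(p)>h(t)$.
\end{enumerate}
It is semisimple if, for each $k\in\mZ$, the ring $S_k=\bigoplus I_{pq}/I_{pq_*}$ is semisimple. Here the sum is over $p,q\in\sP$ of weight $k$, and the product is matrix multiplication.
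\end{defA}

When $R$ is an algebra over a field, the $I_{uv}$ are required to be subspaces. On a chain, (c) is automatic and we recover exactly the systems of ideals of \cite{Cou}. In general we set
$$\scA(R,\II):=\bigoplus_{p,q\in\sP}I_{pq}/I_{p\zero},$$
again with matrix multiplication. Setting $\mathring I_{uv}:=I_{vu}$ gives a system $\mathring\II$ in $R^{\op}$ on the dual lattice.

\begin{thmA}\label{Main1}
For a semisimple system $\II$ in a finite dimensional algebra $R$, the algebra $\scA(R,\II)$ is quasi-hereditary, with Ringel dual
$$\scA(R^{\op},\mathring\II)^{\op}\;=\;\bigoplus_{s,t\in\sT}I_{st}/I_{\one t}.$$
\end{thmA}

Our second result describes the range of the construction. Two quasi-hereditary algebras are \emph{equivalent} if some Morita equivalence matches their standard modules.

\begin{thmA}\label{Main2}
Let $C$ be a quasi-hereditary algebra over an arbitrary field.
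\begin{enumerate}[(i)]
\item $C$ is equivalent to $\scA(R,\II)$ for a semisimple system $\II$ on a finite modular lattice, in a finite dimensional algebra $R$.
\item If $C$ is left strongly quasi-hereditary, the lattice can be chosen distributive.
\item The lattice can be chosen to be a chain if and only if $C$ is left ultra strongly quasi-hereditary.
\end{enumerate}
\end{thmA}

Thus the main theorem of \cite{Cou} is the case of a chain in Theorem~\ref{Main1}, and by (iii) its range is precisely the class introduced by Conde in \cite{Conde}. Passing from ideals to subspaces is unavoidable, already for (ii); see Proposition~\ref{PropKron}. For arbitrary rings and systems, we prove that $\scA(R,\II)$ and $\scA(R^{\op},\mathring\II)^{\op}$ are derived equivalent. As an application, we attach a quasi-hereditary algebra to each finite convex subset $\Pi$ of $\mZ^m$, ordered by a positive submonoid, and show that Ringel duality replaces $\Pi$ by $-\Pi$.

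Theorem~\ref{Main2} concerns scope and is not an algorithm, since its proof uses the tilting modules of $C$ to produce $\II$. Also, distributive lattices are the most natural index sets, because their irreducible elements are all marked. They yield standard modules of arbitrarily large projective dimension, but we do not know whether they suffice for every $C$.

The idea of reading both algebras of a Ringel dual pair off one symmetric datum has other precedents. Over an algebraically closed field, Koenig, K\"ulshammer and Ovsienko \cite{KKO} realise every such pair as the right and left algebras of a directed bocs, and Bodzenta and K\"ulshammer \cite{BK} compute the bocs of the Ringel dual. Braden and Mautner \cite{BM} construct dual pairs from data graded by a poset. Closest to our setting after \cite{Cou}, Pu\v{c}inskait\.{e} \cite{Pu} describes 1-quasi-hereditary algebras through posets of ideals in a local self-injective algebra, and finds the Ringel dual when it is again 1-quasi-hereditary. We do not use these results. The formulas for our ring and its tilting bimodule are modelled on those in \cite{Cou}.

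Section~\ref{SecPrel} collects the facts we need on quasi-hereditary algebras, and Section~\ref{SecSys} the first properties of systems. We stratify $\scA(R,\II)$ in Section~\ref{SecRing} and study its tilting bimodule in Section~\ref{SecTilt}, in both cases for any ring $R$. Theorems~\ref{Main1} and~\ref{Main2} are proved in Section~\ref{SecMain}. Section~\ref{SecEx} contains examples.

\section{Preliminaries}\label{SecPrel}

Rings are unital, and the zero ring counts as semisimple. Algebras are finite dimensional over a fixed field $\mk$, and so are their modules. Modules are left modules unless stated otherwise.

\subsection{Quasi-hereditary algebras}
Let $C$ be an algebra with simple modules $L(\lambda)$ and projective covers $P(\lambda)$, labelled by a poset $\Lambda$. It is \textbf{quasi-hereditary} if there are quotients $\Delta(\lambda)$ of $P(\lambda)$, the standard modules, with two properties. First, $L(\lambda)$ occurs once in $\Delta(\lambda)$, and all other composition factors have smaller labels. Second, the kernel of $P(\lambda)\tto\Delta(\lambda)$ is filtered by standard modules with labels greater than $\lambda$. These properties persist when the order is refined, so up to equivalence we may take $\Lambda=\{1<\dots<n\}$.

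\subsubsection{}\label{Facts}
Let $\nabla(\lambda)$ be the costandard modules, and let $\cF^\Delta$ and $\cF^\nabla$ be the categories of modules filtered by standard and by costandard modules. We use the following facts from \cite{Ringel, DR}.
\begin{enumerate}[(1)]
\item The ring $\End\Delta(\lambda)$ is a division ring. We have $\Hom(\Delta(\lambda),\Delta(\mu))=0$ unless $\lambda\le\mu$, and $\Ext^1(\Delta(\lambda),\Delta(\mu))=0$ unless $\lambda<\mu$.
\item The category $\cF^\Delta$ is closed under summands and kernels of epimorphisms. A module $N$ is in $\cF^\nabla$ if and only if $\Ext^1(\Delta(\lambda),N)=0$ for all $\lambda$. The module $\Delta(\lambda)$ occurs in a filtration of $M\in\cF^\Delta$ if and only if $\Hom(M,\nabla(\lambda))\neq0$.
\item The modules in $\cF^\Delta\cap\cF^\nabla$ are called \textbf{tilting}. There is one indecomposable tilting module $T(\lambda)$ for each $\lambda$. It contains $\Delta(\lambda)$, and the quotient is filtered by standard modules with smaller labels.
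\end{enumerate}
A \textbf{Ringel dual} of $C$ is an algebra $\End_C(T)^{\op}$, for a tilting module $T$ having every $T(\lambda)$ as a summand. It is quasi-hereditary for the reversed order.

\subsection{Strong quasi-heredity}
Following \cite{RingelIyama}, $C$ is \textbf{left strongly} quasi-hereditary if all $\Delta(\lambda)$ have projective dimension at most one. Then $\cF^\nabla$ is closed under quotients, by \ref{Facts}(2). If in addition $P(\lambda)$ is tilting whenever $\nabla(\lambda)$ is simple, then $C$ is \textbf{left ultra strongly} quasi-hereditary; see \cite{Conde} and \cite[\S2.2]{CE}, where the definition is phrased in terms of $C^{\op}$.

\begin{lemma}\label{LemUltra}
A left strongly quasi-hereditary algebra is left ultra strongly quasi-hereditary if and only if it has a projective tilting module in which every standard module occurs.
\end{lemma}
\begin{proof}
Let $Q$ be such a module and let $\nabla(\lambda)$ be simple. Then $\Hom(Q,L(\lambda))\neq0$, so $P(\lambda)$ is a summand of $Q$ and is tilting. Conversely, assume the algebra is left ultra strongly quasi-hereditary. Each $\nabla(\lambda)$ has a simple quotient $L(\mu)$. This lies in $\cF^\nabla$, so it equals $\nabla(\mu)$ and $P(\mu)$ is tilting. As $\Hom(P(\mu),\nabla(\lambda))\ne0$, the module $\Delta(\lambda)$ occurs in $P(\mu)$. Take the direct sum of these $P(\mu)$.
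\end{proof}

\section{Systems on lattices}\label{SecSys}

\subsection{Elementary properties}
Let $\II$ be a system in a ring $R$. Conditions (a) and (b) give
\begin{equation}\label{EqMono}
I_{uv}\subset I_{u'u}I_{uv}I_{vv'}\subset I_{u'v'},\qquad\mbox{for $u'\le u$ and $v\le v'$.}
\end{equation}
They also show that $I_{u\zero}$ is a right ideal and $I_{\one v}$ is a left ideal.

\begin{ex}\label{ExDist}
A finite distributive lattice is the lattice of upper sets of a finite poset $\Pi$, ordered by inclusion. Its covers are the intervals $[U\setminus\{x\},U]$ with $x$ minimal in $U$. Two covers are equivalent precisely when they have the same $x$. The class of $x$ determines exactly one irreducible element of each kind, namely
$$p_x=\up x=\{y\mid y\ge x\}\qquad\mbox{and}\qquad t_x=\Pi\setminus\down x=\{y\mid y\not\le x\}.$$
So a marking is just a strictly increasing function $h:\Pi\to\mZ$.

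Suppose that the $I_{uv}$ are ideals satisfying (a)--(c). For $x\not\le y$ we have $p_x\le t_y$, hence $I_{p_xt_y}=R$. Therefore (d) holds. Since $(p_y)_*=p_y\wedge t_y$, we also find that $S_k$ is the product of the rings $R/I_{p_x,(p_x)_*}$ with $h(x)=k$.
\end{ex}

\begin{ex}\label{ExChain}
Take $\Pi=\{1<\dots<d\}$, and write $i$ for the upper set $\{i,\dots,d\}$, where $1\le i\le d+1$. Condition (c) follows from \eqref{EqMono}. Conditions (b) and (d) together say that $I_{ij}=R$ for $i\ge j$, and then (a) forces all $I_{ij}$ to be ideals. The nonzero rings $S_k$ are among the $R/I_{i,i+1}$, and all of these occur. So the (semisimple) systems on a chain are the (semisimple) systems of ideals of \cite{Cou}.
\end{ex}

\subsection{Duality}
We mark the dual lattice $\cL^{\op}$ by exchanging $\sP$ and $\sT$ and replacing $h$ by $-h$. The subgroups $\mathring I_{uv}=I_{vu}$ then form a system $\mathring\II$ in $R^{\op}$ on $\cL^{\op}$: conditions (a), (b) and (d) are self-dual, and the two lines of (c) are exchanged. Semisimplicity is preserved too, as we will see in Lemma~\ref{LemSS}.

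\section{The ring $\scA(R,\II)$}\label{SecRing}

In this section and the next, $\II$ is any system in any ring $R$. The letters $p,q$ denote elements of $\sP$, and $s,t$ denote elements of $\sT$.

\subsection{Definition}
By (a), and because $I_{p\zero}$ is a right ideal, matrix multiplication makes
$$A:=\scA(R,\II)=\bigoplus_{p,q}I_{pq}/I_{p\zero}$$
into a ring. The classes $e_p$ of $1\in I_{pp}$ are orthogonal idempotents with sum $1$. For $u\in\cL$, the column
$$M_u:=\bigoplus_{p}I_{pu}/I_{p\zero}$$
is a left $A$-module. We have $M_{\zero}=0$ and $M_q=Ae_q$. The module $M:=M_{\one}=\bigoplus_pR/I_{p\zero}$ is an $A$-$R$-bimodule, and $M_uI_{uv}\subset M_v$. By (c), the assignment $u\mapsto M_u$ is a lattice homomorphism from $\cL$ to the lattice of $A$-submodules of $M$.

\subsection{Chain of ideals}
For $k\in\mZ$, let $\varepsilon_k$ be the sum of the $e_p$ of weight $k$, and let $J_k$ be the ideal generated by the $\varepsilon_j$ with $j>k$. We put $\Delta_p:=M_p/M_{p_*}$.

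\begin{lemma}\label{LemDelta}
\begin{enumerate}[(i)]
\item For each cover $[u,v]$ we have $M_v/M_u\simeq\Delta_p$, for some $p$ with the weight of $[u,v]$.
\item If $k=h(p)$, then $M_{p_*}=J_kM_p$, so that $\Delta_p=(A/J_k)e_p$.
\item If $h(p)\ge h(q)$, then $\Ext^1_A(\Delta_p,\Delta_q)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion induces an isomorphism $M_a/M_{a\wedge b}\simeq M_{a\vee b}/M_b$. Hence equivalent covers give isomorphic modules, and (i) follows from (M1).

By (M1) again, $\Delta_p\simeq M_{t^*}/M_t$ for some $t$ of weight $k=h(p)$. For $h(q)>k$, condition (d) gives $e_q(M/M_t)=R/I_{qt}=0$. Thus $J_k\Delta_p=0$. On the other hand, (i) and (M2) show that $M_{p_*}$ is filtered by modules $\Delta_q$ with $h(q)>k$. Each of these is generated by the image of $e_q$, so $M_{p_*}=J_kM_{p_*}$. This proves (ii).

If $h(q)\le k$, it follows that $\Hom_A(M_{p_*},\Delta_q)=0$. Since $M_p$ is projective, we obtain (iii).
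\end{proof}

\begin{prop}\label{PropChain}
The left $A/J_k$-module $J_{k-1}/J_k$ is a direct sum of modules $\Delta_p$ of weight $k$, and is therefore projective. Moreover,
$$S_k\;=\;\varepsilon_k(A/J_k)\varepsilon_k\;\simeq\;\End_A\Big(\bigoplus_{h(p)=k}\Delta_p\Big)^{\op}.$$
In particular, the product on $S_k$ is well defined.
\end{prop}
\begin{proof}
The module $A=\bigoplus_pM_p$ is filtered by modules $\Delta_p$. By Lemma~\ref{LemDelta}(iii), we can rearrange the filtration so that higher weights lie below lower ones, and the factors of each weight form a direct sum. The submodule built from the factors of weight $>k$ is generated by its images under the $\varepsilon_j$ with $j>k$, and the quotient by it is killed by $J_k$. So this submodule is $J_k$, which gives the first claim. The second follows from Lemma~\ref{LemDelta}(ii) and $e_p\Delta_q=I_{pq}/I_{pq_*}$.
\end{proof}

\section{The tilting bimodule $\mT$}\label{SecTilt}

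\subsection{Definition}
We set
$$\mT:=\bigoplus_{p,t}R/I_{pt}\qquad\mbox{and}\qquad B:=\scA(R^{\op},\mathring\II)^{\op}=\bigoplus_{s,t}I_{st}/I_{\one t}.$$
By (a) and \eqref{EqMono}, matrix multiplication makes $\mT$ an $A$-$B$-bimodule. As an $A$-module, it is the direct sum of the columns $\mT_t:=M/M_t$. The bimodule attached to $\mathring\II$ is the same group $\mT$, with the two sides exchanged.

\subsection{Morphisms into $\mT$}
The following computation is the key to the duality.

\begin{prop}\label{PropKey}
For $u\le v$ in $\cL$ and $t\in\sT$, right multiplication induces an isomorphism
$$\theta_{uv}:\;I_{ut}/I_{vt}\;\longrightarrow\;\Hom_A(M_v/M_u,\mT_t).$$
\end{prop}
\begin{proof}
The map is well defined since $M_uI_{ut}$ and $M_vI_{vt}$ lie in $M_t$. We make three observations.

(1) The map $\theta_{\zero p}$ is bijective. Indeed, it is the canonical isomorphism from $R/I_{pt}=e_p\mT_t$ to $\Hom_A(Ae_p,\mT_t)$.

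(2) Let $a,b\in\cL$. By the second line of (c), inclusion induces an isomorphism
$$I_{bt}/I_{a\vee b,t}\;\simeq\;I_{a\wedge b,t}/I_{at}.$$
Together with $M_a/M_{a\wedge b}\simeq M_{a\vee b}/M_b$, it identifies $\theta_{b,a\vee b}$ with $\theta_{a\wedge b,a}$. So for a cover $[u,v]$, injectivity and surjectivity of $\theta_{uv}$ depend only on its equivalence class.

(3) For $u\le v\le w$, the maps $\theta_{vw},\theta_{uw},\theta_{uv}$ form a morphism from the exact sequence
$$0\to I_{vt}/I_{wt}\to I_{ut}/I_{wt}\to I_{ut}/I_{vt}\to0$$
to the exact sequence
$$0\to\Hom_A(M_w/M_v,\mT_t)\to\Hom_A(M_w/M_u,\mT_t)\to\Hom_A(M_v/M_u,\mT_t).$$
Hence $\theta_{uw}$ is injective, or bijective, whenever both $\theta_{uv}$ and $\theta_{vw}$ are.

Now $\theta_{p_*p}$ is a restriction of $\theta_{\zero p}$, so it is injective. By (2), (M1) and (3), all $\theta_{uv}$ are injective. Next, take a morphism $\Delta_p\to\mT_t$. By (1), its composite with $M_p\tto\Delta_p$ is given by some $r\in R$, and $\theta_{\zero p_*}(r)=0$. Injectivity of $\theta_{\zero p_*}$ yields $r\in I_{p_*t}$. Thus $\theta_{p_*p}$ is bijective. A second application of (2), (M1) and (3) completes the proof.
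\end{proof}

\begin{lemma}\label{LemExt}
We have $\Ext^i_A(\Delta_p,\mT)=0$ for all $p\in\sP$ and $i\ge1$.
\end{lemma}
\begin{proof}
By Proposition~\ref{PropKey}, the restriction $\Hom_A(M_p,\mT_t)\to\Hom_A(M_{p_*},\mT_t)$ is the surjection $R/I_{pt}\tto R/I_{p_*t}$. This settles $i=1$. For $i\geq 1$ we have $\Ext_A^{i+1}(\Delta_p,\mT)\simeq\Ext_A^i(M_{p_*},\mT)$, and $M_{p_*}$ is filtered by modules $\Delta_q$. The claim follows by induction.
\end{proof}

\begin{lemma}\label{LemSS}
The system $\mathring\II$ is semisimple if and only if $\II$ is.
\end{lemma}
\begin{proof}
Write $D_t=M_{t^*}/M_t$, and let $s,t$ have weight $k$. By (M2) and Lemma~\ref{LemDelta}, $\varepsilon_k$ kills $\mT_t/D_t$, while $D_s=A\varepsilon_kD_s$. Proposition~\ref{PropKey} therefore gives
$$I_{st}/I_{s^*t}\;\simeq\;\Hom_A(D_s,\mT_t)\;=\;\Hom_A(D_s,D_t).$$
So the ring $S_{-k}$ of $\mathring\II$ is the endomorphism ring of $\bigoplus_{h(t)=k}D_t$. By (M1), this module has the same additive closure as $\bigoplus_{h(p)=k}\Delta_p$. Hence the two endomorphism rings are Morita equivalent, and we conclude by Proposition~\ref{PropChain}.
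\end{proof}

\subsection{A double centraliser property}

\begin{thm}\label{ThmDC}
The actions on $\mT$ induce isomorphisms
$$B\simeq\End_A(\mT)^{\op}\qquad\mbox{and}\qquad A\simeq\End_{B^{\op}}(\mT).$$
Furthermore, the rings $A$ and $B$ are derived equivalent.
\end{thm}
\begin{proof}
Proposition~\ref{PropKey} for $(u,v)=(s,\one)$ reads $\Hom_A(\mT_s,\mT_t)\simeq I_{st}/I_{\one t}$. This is the first isomorphism. The second is the first one for $\mathring\II$.

By (M2) and descending induction on the weight, each $\Delta_p$ has a finite resolution by finitely generated projective modules. So does the $A$-module $\mT$, which is filtered by modules $\Delta_p$. It has no higher self-extensions, by Lemma~\ref{LemExt}. Using $\mathring\II$, we get the same two properties for the right $B$-module $\mT$. Applying $\Hom_{B^{\op}}(-,\mT)$ to a finite resolution of the latter gives an exact sequence $0\to A\to T^0\to\dots\to T^m\to0$ with $T^i\in\add\mT$. A finite projective resolution of ${}_A\mT$ is therefore a tilting complex with opposite endomorphism ring $B$, and Rickard's theorem \cite{Rickard} gives the derived equivalence.
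\end{proof}

\section{Main results}\label{SecMain}

\subsection{Ringel duality}
Let $\II$ be a semisimple system in an algebra $R$, and keep the notation above. The \textbf{level} of a simple $A$-module $L(\lambda)$ is the largest $k$ with $\varepsilon_kL(\lambda)\ne0$. We set $\lambda<\mu$ if the level of $\lambda$ is smaller than that of $\mu$. The following statement contains Theorem~\ref{Main1}.

\begin{thm}\label{ThmMain}
\begin{enumerate}[(i)]
\item The simple $A$-modules of level $k$ correspond bijectively to the simple $S_k$-modules.
\item The algebra $(A,\le)$ is quasi-hereditary. Its standard modules are the indecomposable summands of the modules $\Delta_p$.
\item The indecomposable tilting modules are the indecomposable summands of $\mT$.
\item The algebra $B$ is a Ringel dual of $A$, and its reversed order is the order defined by $\mathring\II$.
\end{enumerate}
\end{thm}
\begin{proof}
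For $\lambda$ of level $k$, put $\Delta(\lambda)=P(\lambda)/J_kP(\lambda)$. The indecomposable summands of $A\varepsilon_k$ include all $P(\lambda)$ of level $k$. The others have higher level and satisfy $J_kP(\mu)=P(\mu)$. Hence the indecomposable summands of $(A/J_k)\varepsilon_k=\bigoplus_{h(p)=k}\Delta_p$ are exactly the $\Delta(\lambda)$ of level $k$. By Proposition~\ref{PropChain}, the functor $N\mapsto\varepsilon_kN$ matches them with the indecomposable projective $S_k$-modules, which are simple. This proves (i).

It also shows that $\Delta(\lambda)$ has exactly one composition factor of level $k$, and none of higher level. The module $J_kP(\lambda)$ is filtered by the $J_{j-1}P(\lambda)/J_jP(\lambda)$ with $j>k$. These are summands of $J_{j-1}/J_j$, hence sums of modules $\Delta(\mu)$ of level $j$. This proves (ii).

By Lemmata~\ref{LemDelta} and~\ref{LemExt}, each $\mT_t$ is tilting. By (M2), its composition factors have level at most $h(t)$. Given $\lambda$ of level $k$, condition (M1) provides $t$ of weight $k$ such that $\Delta(\lambda)$ is a summand of $M_{t^*}/M_t\subset\mT_t$. Then $L(\lambda)$ occurs in some summand $T(\mu)$ of $\mT_t$. We have $\mu\ge\lambda$, and $\mu$ has level at most $k$, so $\mu=\lambda$. This proves (iii).

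Theorem~\ref{ThmDC} now shows that $B$ is a Ringel dual. Finally, $k$ is the least weight of an element $t$ for which $T(\lambda)$ is a summand of $\mT_t$. So the corresponding simple module has level $-k$ for $\mathring\II$.
\end{proof}

\subsection{Systems from modules}
For the rest of this section, $C$ is a quasi-hereditary algebra with $\Lambda=\{1<\dots<n\}$. All three parts of Theorem~\ref{Main2} rest on the next criterion.

\begin{prop}\label{PropReal}
Let $\cL$ be a marked lattice with weights in $\Lambda$. Let $Q$ be a $C$-module, and $u\mapsto Q_u$ a lattice homomorphism from $\cL$ to its submodules, with $Q_{\zero}=0$ and $Q_{\one}=Q$. Assume the following.
\begin{enumerate}[(1)]
\item For each cover $[u,v]$ of weight $k$, the module $Q_v/Q_u$ is a direct sum of copies of $\Delta(k)$. Every $\Delta(k)$ occurs for some cover.
\item For $p\in\sP$, the module $Q_p$ is projective, and every morphism $Q_p\to Q$ extends to $Q$.
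\item For $t\in\sT$, the module $Q/Q_t$ is tilting, and every morphism $Q\to Q/Q_t$ lifts to $Q$.
\end{enumerate}
Let $R=\End_C(Q)^{\op}$ act on the right of $Q$. Then
$$I_{uv}:=\{r\in R\mid Q_ur\subset Q_v\}$$
defines a semisimple system, and $\scA(R,\II)$ is equivalent to $C$.
\end{prop}
\begin{proof}
Conditions (a) and (b) are clear. So are the two intersection formulas in (c), and the inclusions $\supset$ in the two sum formulas.

Let $r\in I_{p,u\vee v}$. As $Q_p$ is projective, the restriction of $r$ to $Q_p$ is a sum of morphisms $f:Q_p\to Q_u$ and $g:Q_p\to Q_v$. Extend $f$ to $r'\in R$. Then $r'\in I_{pu}$ and $r-r'\in I_{pv}$.

Let $r\in I_{u\wedge v,t}$. The induced map $\bar r:Q\to Q/Q_t$ vanishes on $Q_u\cap Q_v$. So there is a morphism $Q_u+Q_v\to Q/Q_t$ which is zero on $Q_u$ and equals $\bar r$ on $Q_v$. It extends to $Q$, because $Q/Q_{u\vee v}\in\cF^\Delta$ and $Q/Q_t$ is tilting. Lift the extension to $r'\in R$. Then $r'\in I_{ut}$ and $r-r'\in I_{vt}$. This proves (c).

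The space $R/I_{pt}$ embeds in $\Hom_C(Q_p,Q/Q_t)$. For $h(p)>h(t)$ this is zero, by (M2) and \ref{Facts}(1). This proves (d).

By (1) and (M1), every standard module is a quotient of some $Q_p$. So $G=\bigoplus_pQ_p$ is a projective generator. By (2), restriction identifies $I_{pu}/I_{p\zero}$ with $\Hom_C(Q_p,Q_u)$. Hence $\scA(R,\II)\simeq\End_C(G)^{\op}$, and the equivalence $\Hom_C(G,-)$ sends $Q_u$ to $M_u$ and $Q_p/Q_{p_*}$ to $\Delta_p$. By Proposition~\ref{PropChain}, $S_k$ is a matrix ring over the division ring $\End_C(\Delta(k))^{\op}$. So $\II$ is semisimple, and the equivalence matches the standard modules by Theorem~\ref{ThmMain}(ii).
\end{proof}

\subsection{Modular lattices}
We prove Theorem~\ref{Main2}(i) in a form which leaves a choice of $R$. Put $P=\bigoplus_\lambda P(\lambda)$ and $T=\bigoplus_\lambda T(\lambda)$.

\begin{prop}\label{PropMod}
Consider a monomorphism $P\hookrightarrow X$ with cokernel in $\cF^\Delta$, and an epimorphism $Y\tto T$ with kernel in $\cF^\Delta$. Set $Q=X\oplus Y$. Assume that every morphism $P\to Q$ extends to $X$, and that every morphism $Q\to T$ lifts to $Y$. Then $C$ is equivalent to $\scA(R,\II)$ for a semisimple system in $R=\End_C(Q)^{\op}$ on a finite modular lattice.
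\end{prop}

The assumptions always hold for $X=P$ and $Y=T$, so Theorem~\ref{Main2}(i) follows.

\begin{proof}
Choose a filtration $0=X_0\subset X_1\subset\dots\subset X$ with standard factors which passes through each submodule $X^\lambda:=P(n)\oplus\dots\oplus P(\lambda)$. We arrange that the factor just below $X^\lambda$ is $\Delta(\lambda)$, and that all earlier factors have labels $>\lambda$. Similarly, choose a filtration $0=Y_0\subset Y_1\subset\dots\subset Y$ with standard factors which passes through the kernel $Y^\lambda$ of each map $Y\tto T(1)\oplus\dots\oplus T(\lambda)$. We arrange that the factor just above $Y^\lambda$ is $\Delta(\lambda)$, and that all later factors have labels $<\lambda$.

Write $G_{ij}=X_i\oplus Y_j$. Whenever $X_i/X_{i-1}\simeq Y_j/Y_{j-1}$, fix an isomorphism, and let $W_{ij}\subset G_{ij}$ be the preimage of its graph. Thus $G_{i-1,j-1}\subset W_{ij}\subset G_{ij}$. Let $\cL$ be the set of all $G_{ij}$ and $W_{ij}$.

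We check that $\cL$ is closed under sums and intersections. For $(x,y)\in W_{ij}$, we have $x\in X_{i-1}$ if and only if $y\in Y_{j-1}$. Also $W_{ij}+X_i=G_{ij}=W_{ij}+Y_j$. It follows that
\begin{align*}
W_{ij}+G_{ab}&=G_{aj},& W_{ij}\cap G_{ab}&=G_{i-1,b},&&\mbox{for $a\ge i$ and $b<j$},\\
W_{ij}+W_{ab}&=G_{aj},& W_{ij}\cap W_{ab}&=G_{i-1,b-1},&&\mbox{for $a>i$ and $b\le j$}.
\end{align*}
The same holds with the roles of $X$ and $Y$ exchanged. In every other case involving some $W_{ij}$, the two modules are comparable, through $G_{i-1,j-1}$ or $G_{ij}$. So $\cL$ is a sublattice of the submodule lattice of $Q$, and is therefore modular.

The covers of $\cL$ are the edges of the grid $\{G_{ij}\}$ and the intervals $[G_{i-1,j-1},W_{ij}]$ and $[W_{ij},G_{ij}]$. Each has a standard module as quotient, and we take its label as the weight. Equivalent covers then have the same weight. Conversely, the covers $[G_{i-1,j},G_{ij}]$ are equivalent for fixed $i$, and the covers $[G_{i,j-1},G_{ij}]$ are equivalent for fixed $j$. If $W_{ij}$ is defined, the interval $[G_{i-1,j-1},G_{ij}]$ has three middle elements, so its six covers are equivalent. Each label occurs in both filtrations, and hence all covers of a given weight are equivalent.

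Let $\sP=\{X^\lambda\oplus0\}$ and $\sT=\{X\oplus Y^\lambda\}$, with $\lambda\in\Lambda$. Only elements $G_{i0}$ lie below $X^\lambda\oplus0$, and only elements $X\oplus Y_j$ lie above $X\oplus Y^\lambda$. So these elements are irreducible, and (M1) and (M2) hold by the choice of the filtrations. Since $X^\lambda$ is a summand of $P$ and $Y/Y^\lambda$ is a summand of $T$, our assumptions give conditions (2) and (3) of Proposition~\ref{PropReal}.
\end{proof}

\begin{rem}
The extension and lifting assumptions also hold whenever $X$ and $Y$ are projective and tilting. Then $R$ can have far fewer simple modules than $C$, as happens for ADR algebras. For instance, take the principal block of category $\mathcal O$, and let $Q_0$ be the antidominant projective module, which is tilting; see \cite{Hum}. It generates all dual Verma modules, hence all tilting modules. It contains the dominant Verma module with cokernel in $\cF^\Delta$, and projective functors turn this inclusion into a suitable embedding of $P$. So $X$ and $Y$ can be sums of copies of $Q_0$. By \cite{Soergel}, $R$ is then a matrix algebra over the coinvariant algebra.
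\end{rem}

\subsection{Distributive lattices}
Assume that $C$ is left strongly quasi-hereditary. A \textbf{frame} consists of a finite poset $\Pi$, a strictly increasing map $h:\Pi\to\Lambda$, a module $Q$, and a lattice homomorphism $U\mapsto Q_U$ from upper sets of $\Pi$ to submodules of $Q$. We require that $Q_\emptyset=0$ and $Q_\Pi=Q$, and that for each $x\in\Pi$ the module $Q_{\up x}$ is projective, with $Q_{\up x}/Q_{\up x\setminus\{x\}}\simeq\Delta(h(x))$.

An upper set is \textbf{large} if it is $\Pi$ or of the form $\Pi\setminus\down x$. A frame is \textbf{$k$-complete} if $h(\Pi)=\{k,\dots,n\}$ and
$$\Ext^1_C(\Delta(j),Q_U)=0,\qquad\mbox{for all $j\ge k$ and all large $U$.}$$
A disjoint union of $k$-complete frames, with the direct sum of their modules, is again $k$-complete.

\begin{lemma}\label{LemFrame}
There exists a $1$-complete frame.
\end{lemma}
\begin{proof}
The empty frame is $(n+1)$-complete. We start from a $(k+1)$-complete frame and construct a $k$-complete one.

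The kernel $Z$ of $P(k)\tto\Delta(k)$ is a direct sum of modules $P(j)$ with $j>k$. Each such $P(j)$ is a summand of $Q_{\up x}$ for any $x$ of weight $j$. After passing to a disjoint union of copies of the frame, we thus have an upper set $V$ with $Q_V$ projective, and a split monomorphism $\iota:Z\to Q_V$. Let $(\Pi',Q')$ be the disjoint union of three copies of this frame, which we call blocks. Write $V_a$ and $\iota_a$ for the data in block $a\in\{1,2,3\}$.

Let $\cG$ be a set indexing two copies of each of the following pairs $(U_x,g_x)$:
\begin{itemize}
\item $(V_a,\iota_a)$, for each block $a$;
\item $(V_a\sqcup\up y,\;\iota_a+f)$, for each block $a$, each $y\in\Pi'$ outside that block, and each $f$ in a fixed basis of $\Hom_C(Z,Q'_{\up y})$.
\end{itemize}
In both cases, $g_x:Z\to Q'_{U_x}$ is a split monomorphism into a projective module. Set $\Pi=\Pi'\sqcup\cG$, where $x\in\cG$ is a minimal element of weight $k$ with $\up x=\{x\}\sqcup U_x$. Let $Q$ be the pushout of
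$$P(k)^{\oplus\cG}\;\hookleftarrow\;Z^{\oplus\cG}\;\xrightarrow{(g_x)}\;Q',$$
and let $\gamma_x:P(k)\to Q$ be the resulting extension of $g_x$. For an upper set $U\subset\Pi$, put $U'=U\cap\Pi'$ and
$$Q_U=Q'_{U'}+\sum_{x\in U\cap\cG}\im\gamma_x.$$
Since $U_x\subset U'$ for $x\in U\cap\cG$, we have an exact sequence
\begin{equation}\label{EqFrame}
0\to Q'_{U'}\to Q_U\to\Delta(k)^{\oplus(U\cap\cG)}\to0.
\end{equation}
The map $U\mapsto Q_U$ preserves sums, and $\dim Q_U=\sum_{x\in U}\dim\Delta(h(x))$. So it preserves intersections too. For $x\in\cG$, the module $Q_{\up x}$ is the pushout of $Z\hookrightarrow P(k)$ along the split monomorphism $g_x$. It is therefore isomorphic to $P(k)\oplus\operatorname{coker}g_x$, which is projective. Thus $(\Pi,Q)$ is a frame.

Let $U$ be large, so that $U'$ is large in $\Pi'$. For $j>k$, the vanishing of $\Ext^1_C(\Delta(j),Q_U)$ follows from \eqref{EqFrame} and \ref{Facts}(1). For $j=k$, we must extend every morphism $Z\to Q_U$ to $P(k)$. As $\Hom_C(Z,\Delta(k))=0$, such a morphism lands in $Q'_{U'}=\sum_{y\in U'}Q'_{\up y}$. Since $Z$ is projective, it suffices to extend the basis elements $f:Z\to Q'_{\up y}$ with $y\in U'$.

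At least two blocks are contained in $U$. Choose one of them, $a$, which does not contain $y$. We claim that $U$ contains a copy $x$ of $(V_a\sqcup\up y,\iota_a+f)$ and a copy $x'$ of $(V_a,\iota_a)$. Indeed, if $U=\Pi\setminus\down z$ with $z\in\Pi'$, then $z$ lies in neither $V_a$ nor $\up y$, so all copies are in $U$. Otherwise $U$ omits at most one element of $\cG$. Now $\gamma_x-\gamma_{x'}$ is a morphism $P(k)\to Q_U$ extending $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main2}(ii)]
Take a $1$-complete frame, and mark the lattice of upper sets as in Example~\ref{ExDist}. Condition (1) of Proposition~\ref{PropReal} holds by definition. The module $Q$ is tilting and $Q/Q_p\in\cF^\Delta$, which gives (2). Each $Q_t$ is tilting and $Q/Q_t\in\cF^\Delta$, so $Q\tto Q/Q_t$ splits. This gives (3).
\end{proof}

\subsection{Chains}

\begin{proof}[Proof of Theorem~\ref{Main2}(iii)]
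Consider a semisimple system on a chain. Every element other than $\zero$ lies in $\sP$, so all $M_u$ are projective, and all $\Delta_p$ have projective dimension at most one. Every element other than $\one$ lies in $\sT$, so $M=\mT_{\zero}$ is tilting. All standard modules occur in $M$, and Lemma~\ref{LemUltra} applies.

Conversely, let $C$ be left ultra strongly quasi-hereditary, and take $Q$ as in Lemma~\ref{LemUltra}. By \ref{Facts}(1), there is a chain $Q=Q_1\supset\dots\supset Q_{n+1}=0$ in which $Q_i/Q_{i+1}$ is a direct sum of copies of $\Delta(i)$. Each $Q/Q_i$ lies in $\cF^\Delta$. It thus has projective dimension at most one, so $Q_i$ is projective. As a quotient of $Q$, it also lies in $\cF^\nabla$, so it is tilting. The extension and lifting conditions of Proposition~\ref{PropReal} hold because $Q$ is tilting and projective.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Monoids acting on posets}\label{SecMonoid}
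Let $\Pi$ be a finite poset with a strictly increasing map $h:\Pi\to\mZ$. A \textbf{shift} is an order isomorphism $x\mapsto x\sigma$ from a lower set of $\Pi$ onto an upper set, such that $h(x\sigma)\ge h(x)$. Shifts form a monoid under composition of partial maps.

Let a monoid $\Sigma$ act on $\Pi$ by shifts, with only finitely many elements acting by a non-empty map. Let $R$ be the quotient of $\mk\Sigma$ by the span of the other elements. For upper sets $U$ and $V$, let $I_{UV}$ be the span of those $\sigma$ with $U\sigma\subset V$. Then
\begin{align*}
\sigma\in I_{p_x,V}&\iff x\sigma\mbox{ is undefined or lies in }V,\\
\sigma\in I_{U,t_y}&\iff y\sigma^{-1}\mbox{ is undefined or lies outside }U.
\end{align*}
Conditions (c) and (d) follow, and (a) and (b) are clear. The algebra $A(\Pi,\Sigma):=\scA(R,\II)$ has a basis of triples $(x,\sigma,y)$ with $x\sigma\ge y$. The product of $(x,\sigma,y)$ and $(y,\tau,z)$ is $(x,\sigma\tau,z)$ if $x\sigma\tau$ is defined, and all other products are zero. The system $\mathring\II$ belongs to the action of $\Sigma^{\op}$ on $\Pi^{\op}$ by the inverse maps.

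Assume that the elements $\sigma$ with $h(x\sigma)=h(x)$ for some $x$ form a group of units acting freely on $\Pi$. The ring $S_k$ has the triples $(x,\sigma,x\sigma)$ with $h(x)=h(x\sigma)=k$ as a basis, so it is a product of matrix algebras. By Theorem~\ref{Main1}, $A(\Pi,\Sigma)$ is quasi-hereditary, with Ringel dual $A(\Pi^{\op},\Sigma^{\op})^{\op}$.

\subsection{Convex sets of lattice points}
Let $\Sigma\subset\mZ^m$ be a submonoid, and $h:\mZ^m\to\mZ$ a linear form which is positive on $\Sigma\setminus\{0\}$. Order $\mZ^m$ by setting $x\le y$ if $y-x\in\Sigma$. Let $\Pi\subset\mZ^m$ be finite and convex for this order, meaning that $x\le y\le z$ with $x,z\in\Pi$ implies $y\in\Pi$. Then translations define an action of $\Sigma$ on $\Pi$ by shifts.

The algebra $A(\Pi):=A(\Pi,\Sigma)$ has a basis of triples $[x,z,y]$ in $\Pi$ with $x\le z\ge y$, where $z=x+\sigma$. The product is
$$[x,z,y]\,[y,z',w]=[x,z+z'-y,w],$$
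read as zero if $z+z'-y\notin\Pi$. Reversing triples is an anti-automorphism. So \ref{SecMonoid} gives the following.

\begin{prop}
The algebra $A(\Pi)$ is quasi-hereditary, with Ringel dual $A(-\Pi)$. It is Ringel self-dual whenever $-\Pi$ is a translate of $\Pi$.
\end{prop}

For $\Sigma=\mathbb N$ and $\Pi=\{1,\dots,d\}$, this is the ADR algebra of $\mk[z]/(z^d)$. Keeping $\Pi$, any submonoid of $\mathbb N$ gives a Ringel self-dual algebra. For $\Sigma=\mathbb N^m$ and $\Pi=\{0,1\}^m$, we get the $m$-th tensor power of the ADR algebra of $\mk[z]/(z^2)$, which has a standard module of projective dimension $m$.

\subsection{The Kronecker algebra}
Let $\Pi=\{a,a',b,b'\}$ with $a,a'<b,b'$, where $a,a'$ have weight $1$ and $b,b'$ have weight $2$. Let $\Sigma=\mZ/2$ exchange $a$ with $a'$ and $b$ with $b'$. Then $A(\Pi,\Sigma)$ is equivalent to the Kronecker algebra $K$, ordered so that the standard modules $L(1)$ and $L(2)=P(2)$ are simple. Here $R$ has dimension two, and $I_{p_ap_a}=\mk1$ is not an ideal.

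\begin{prop}\label{PropKron}
No semisimple system consisting of ideals, on any marked lattice, gives an algebra equivalent to $K$.
\end{prop}
\begin{proof}
Suppose there is such a system. Then every $M_u$ is stable under the right action of $R$. Some $M_p$ has $P(1)$ as a summand. Each morphism $M_p\to M$ is right multiplication by an element of $R$, so it lands in $M_p$. Hence $L(1)$ does not occur in $M/M_p$. This quotient is therefore projective, and so is $M$.

Some $\mT_t=M/M_t$ has the injective hull $T(2)$ of $L(2)$ as a summand. By Proposition~\ref{PropKey}, each morphism $M\to\mT_t$ is right multiplication by an element of $R$, so it kills $M_t$. Hence $L(2)$ does not occur in $M_t$. But the socle of the projective module $M$ is a sum of copies of $L(2)$, so $M_t=0$. Then $T(2)$ is a summand of $M$, although it is not projective.
\end{proof}

\end{document}
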